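# Monotone adjustment paths and the strong Le Chatelier principle

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that a forward-looking agent who faces adjustment costs responds monotonically over time to a favorable shock, assuming only ordinal complementarity of her objective and weak monotonicity of costs. Weak monotonicity is also necessary. This settles a conjecture and an open problem of Dekel, Quah and Sinander (2025), whose theorem assumes a supermodular objective, additively separable costs and a stationary environment. Our result also covers gradual shocks and costs that vary over time. It rests on an ironing procedure that makes a path increasing without lowering the payoff in any period. We also answer a second question of these authors: if the parameter can oscillate, even between just two values, then their dynamic Le Chatelier principle requires fully monotone costs.

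## 1 Introduction

The Le Chatelier principle (Samuelson, 1947; Milgrom & Roberts, 1996) says that the response to a shock grows with the time allowed for adjustment. For a forward-looking agent, the strongest form of this claim is that she moves steadily toward her new frictionless optimum, never reversing course and never overshooting. This paper identifies the adjustment costs for which that is true.

The model is that of Dekel, Quah and Sinander (2025), henceforth DQS. An agent starts at an action $\underline x$ that maximizes $F(\cdot,\underline\theta)$ on a sublattice $L\subseteq\mathbb R^n$. She chooses a path to maximize
$$\sum_{t\ge1}\delta^{t-1}\big[F(x_t,\theta_t)-C_t(x_t-x_{t-1})\big],$$
where $\underline\theta\le\theta_t\le\bar\theta$. Let $\bar x\ge\underline x$ maximize $F(\cdot,\bar\theta)$. The *strong dynamic Le Chatelier principle* asserts that some optimal path satisfies
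$$\underline x\le x_1\le x_2\le\cdots\le\bar x .$$

Theorem 4 of DQS, the closest earlier result, proves this when $F$ has single-crossing differences and

- $F(\cdot,\theta)$ is supermodular and bounded on compact sets,
- the cost is monotone and additively separable, and
- $\theta_t=\bar\theta$ and $C_t=C$ in every period.

DQS (section 7) conjecture that weaker assumptions suffice, and they leave the necessary and sufficient conditions as an open problem.

Our main result, Theorem 2, replaces supermodularity with quasi-supermodularity and removes boundedness and separability. It also relaxes monotonicity of costs to the *weak monotonicity* that DQS found to characterize the static principle. Theorem 2† shows that weak monotonicity is necessary. The static principle and the strong dynamic principle therefore hold for exactly the same costs.

Stationarity can be dropped too: the parameter may follow any increasing sequence, and the cost function may differ in every period. This is new even when $n=1$. Nonstationary infinite-horizon problems need a mild regularity condition, such as that never adjusting yields a finite payoff. An example shows that some such condition is indispensable.

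The source of these results is Theorem 1, which does not mention costs. It replaces an arbitrary path with an increasing one that has a weakly higher value of $F$ in *every* period and makes only upward moves that the original path made at the same date. Payoffs are never traded off across periods, so cardinal assumptions play no role. By contrast, DQS compare a path with its own time shift and add up inequalities. The older route to monotone paths, through increasing policies (Hopenhayn & Prescott, 1992; see also Milgrom, Qian & Roberts, 1991), uses complementarity between consecutive actions, which for separable costs amounts to convexity.

Theorem 3 gives the exact condition when costs depend on the current action as well as on the adjustment. Theorem 4 answers the other question that DQS leave open in their section 7. If the parameter may both rise and fall, then keeping the path between $\underline x$ and $\bar x$ requires full monotonicity, even when the parameter is one-dimensional.

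Section 2 gives the setting and section 3 the ironing procedure. Section 4 proves, extends and applies the strong principle. Section 5 contains the converses. Remaining proofs and the example are in the appendix.

## 2 Setting

Actions belong to a sublattice $L$ of $\mathbb R^n$ with the product order, and parameters belong to a partially ordered set $\Theta$. The $i$th coordinate of $x$ is written $x^i$. "Increasing" is meant weakly.

### 2.1 Complementarity assumptions on the objective

The objective $F:L\times\Theta\to\mathbb R$ satisfies *ordinal complementarity* if it has the following two properties (Milgrom & Shannon, 1994).

- *Quasi-supermodularity:* $F(x,\theta)\ge(>)\,F(x\wedge y,\theta)$ implies $F(x\vee y,\theta)\ge(>)\,F(y,\theta)$.
- *Single-crossing differences:* for $x\le y$ and $\theta\le\theta'$, $F(y,\theta)\ge(>)\,F(x,\theta)$ implies $F(y,\theta')\ge(>)\,F(x,\theta')$.

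We use them through two consequences, valid for all $x,y\in L$ and $\theta\le\theta'$:
$$F(x,\theta)\ge F(x\wedge y,\theta)\ \Longrightarrow\ F(x\vee y,\theta')\ge F(y,\theta'),\tag{J}$$
$$F(y,\theta')\ge F(x\vee y,\theta')\ \Longrightarrow\ F(x\wedge y,\theta)\ge F(x,\theta).\tag{M}$$
Chaining the two weak implications gives (J). Chaining the two strict ones and taking the contrapositive gives (M).

### 2.2 Monotonicity assumptions on costs

A cost function is a map $C:\Delta L\to[0,\infty]$ with $C(0)<\infty$, where $\Delta L=\{y-x:x,y\in L\}$. Say that $\varepsilon'$ is *between $0$ and $\varepsilon$* if each coordinate of $\varepsilon'$ lies weakly between zero and the corresponding coordinate of $\varepsilon$. The cost $C$ is

- *monotone* if $C(\varepsilon')\le C(\varepsilon)$ whenever $\varepsilon'$ is between $0$ and $\varepsilon$,
- *upward monotone* if $C(\varepsilon')\le C(\varepsilon)$ whenever $0\le\varepsilon'\le\varepsilon\vee0$, and
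- *downward monotone* if $C(\varepsilon')\le C(\varepsilon)$ whenever $0\ge\varepsilon'\ge\varepsilon\wedge0$.

DQS call $C$ *weakly monotone* if it has the last two properties. Monotonicity implies weak monotonicity, and an upward monotone cost is minimized at zero.

We state results for parameter increases, which require only upward monotonicity. Reversing the orders on $L$ and $\Theta$ gives the results for decreases, which require downward monotonicity.

### 2.3 The agent's problem

The periods are the integers $t$ with $1\le t\le H$, where the horizon $H$ may be infinite. We are given a discount factor $\delta\in(0,1)$, parameters $\theta_t$, costs $C_t$, an initial parameter $\theta_0=\underline\theta$, and an initial action $\underline x\in\arg\max_L F(\cdot,\underline\theta)$. Write $f_t=F(\cdot,\theta_t)$. The *parameter is increasing* if $\theta_0\le\theta_1\le\theta_2\le\cdots$.

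A *path* is a sequence $\mathbf x=(x_t)$ in $L$ with $x_0=\underline x$. Its payoff is
$$\mathcal G(\mathbf x)=\sum_{t=1}^H\delta^{t-1}g_t(\mathbf x),\qquad g_t(\mathbf x)=f_t(x_t)-C_t(x_t-x_{t-1}).$$
A path is a *solution* if its series converges to a real number and no other path's series has a larger sum, possibly $+\infty$. The *running maximum* of $\mathbf x$ is the path $\mathbf X$ given by $X_t=x_0\vee x_1\vee\cdots\vee x_t$.

The problem is *regular* if at least one of the following holds:

- **(R1)** $H$ is finite.
- **(R2)** The payoff series of the constant path $x_t\equiv\underline x$ converges to a real number.
- **(R3)** $L$ is closed and each $f_t$ is upper semicontinuous.

Condition (R2) is automatic when $(\theta_t)$ and $(C_t)$ take finitely many values. In particular, it imposes nothing in the setting of DQS's Theorem 4.

## 3 Ironing

We compare moves as follows. Write $(x',y')\sqsubseteq(x,y)$ if, for each $i$,
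$$x'^i=y'^i\qquad\text{or}\qquad x^i\le x'^i\le y'^i\le y^i .$$
Thus the move from $x'$ to $y'$ lowers no coordinate, and it raises a coordinate only over a range that the move from $x$ to $y$ also climbs. The relation is transitive, and the set of pairs $(x',y')\sqsubseteq(x,y)$ is closed. Checking coordinate by coordinate gives
$$x\le y\ \Longrightarrow\ (x\wedge m,\,y\wedge m)\sqsubseteq(x,y)\quad\text{for every }m,\tag{1}$$
$$(x',y')\sqsubseteq(x,y)\ \Longrightarrow\ 0\le y'-x'\le(y-x)\vee0.\tag{2}$$

Say that $\mathbf z$ *dominates* $\mathbf x$ in period $t$ if
$$f_t(z_t)\ge f_t(x_t)\qquad\text{and}\qquad(z_{t-1},z_t)\sqsubseteq(x_{t-1},x_t).$$
By (2), this implies $g_t(\mathbf z)\ge g_t(\mathbf x)$ for every upward monotone $C_t$.

**Theorem 1 (ironing).** *Suppose that $F$ satisfies ordinal complementarity, that the parameter is increasing, and that (R1) or (R3) holds. Then for every path, there is an increasing path that dominates it in every period.*

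The increasing path is built one period at a time. When the original path is about to fall, we select the best action $m$ in the range that it is about to give up. We then cap the past at $m$ and use $m$ as a floor for the next action.

Taking joins and meets with a maximizer is the device behind DQS's Theorems 1–3, where the maximizers are $\underline x$ and $\bar x$. What is new here is to apply it repeatedly, to local maximizers. The procedure resembles ironing in mechanism design (Myerson, 1981) and the pooling of adjacent violators (Ayer et al., 1955).

**Lemma 1.** *Suppose that $F$ satisfies ordinal complementarity and that the parameter is increasing. Given a path $\mathbf x$, there are increasing sequences $\mathbf z^{(N)}=(z^{(N)}_t)_{t=0}^N$ in $L$ starting at $\underline x$, one for each finite $N\le H$, such that:*

*(a) $\mathbf z^{(N)}$ dominates $\mathbf x$ in periods $1,\dots,N$.*

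*(b) $z_t^{(N+1)}\le z_t^{(N)}$ whenever $t\le N<H$.*

*(c) Either $z^{(N)}_t=X_t$ for all $t\le N$ and all $N$, or there are a period $T<H$ and a number $v>f_T(x_T)$ such that $f_T(z_T^{(N)})\ge v$ for all $N>T$.*

**Proof.** Let $D_N\subseteq L$ be the sublattice generated by $x_0,\dots,x_N$. It is finite, since each coordinate takes at most $N+1$ values on it. We construct $\mathbf z^{(N)}$ inductively inside $D_N$, with the additional property $z^{(N)}_N\ge x_N$. Let $\mathbf z^{(0)}=(\underline x)$.

Given $\mathbf z=\mathbf z^{(N)}$, put
$$y=\underline x\vee x_{N+1},\qquad K=\{w\in D_{N+1}:z_N\wedge y\le w\le z_N\}.$$
Let $m$ maximize $f_N$ on $K$, choosing $m=z_N$ if $z_N$ is a maximizer. Note that $m\ge\underline x$. Define $\mathbf z'=\mathbf z^{(N+1)}$ by
$$z'_t=z_t\wedge m\quad(t\le N),\qquad z'_{N+1}=m\vee y=m\vee x_{N+1}.$$
This sequence lies in $D_{N+1}$, starts at $\underline x$, has $z'_N=m$ and is increasing. It satisfies (b) and $z'_{N+1}\ge x_{N+1}$.

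*Periods $t\le N$.* We have $m\le z_t\vee m\le z_N$, so $z_t\vee m\in K$ and $f_N(m)\ge f_N(z_t\vee m)$. Since $\theta_t\le\theta_N$, (M) yields
$$f_t(z'_t)\ge f_t(z_t).\tag{3}$$
By (1), $(z'_{t-1},z'_t)\sqsubseteq(z_{t-1},z_t)$. Hence $\mathbf z'$ dominates $\mathbf z$, and therefore $\mathbf x$, in period $t$.

*Period $N+1$.* Since $m\wedge y=z_N\wedge y\in K$, we have $f_N(m)\ge f_N(m\wedge y)$. Since $\underline x$ maximizes $f_0$, we have $f_0(\underline x)\ge f_0(\underline x\wedge x_{N+1})$. Applying (J) to each inequality gives
$$f_{N+1}(m\vee y)\ge f_{N+1}(y)\ge f_{N+1}(x_{N+1}).$$
Now let $i$ be a coordinate in which $z'_N=m$ and $z'_{N+1}=m\vee x_{N+1}$ differ. Then
$$y^i\ge x_{N+1}^i>m^i\ge\min\{z_N^i,y^i\},$$
so $m^i\ge z_N^i\ge x_N^i$. This coordinate therefore moves from $m^i\ge x_N^i$ up to $x_{N+1}^i$. Thus $(z'_N,z'_{N+1})\sqsubseteq(x_N,x_{N+1})$, which completes the proof of (a).

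For (c), suppose first that $m=z_N$ at every step. Then each step merely appends $z_N\vee x_{N+1}$, and we obtain the running maximum. Otherwise $m\ne z^{(T)}_T$ at some step $N=T$, where $T\ge1$ because $K=\{\underline x\}$ at step $0$. By the tie-breaking rule,
$$v:=f_T(m)>f_T(z_T^{(T)})\ge f_T(x_T).$$
We have $z_T^{(T+1)}=m$, and by (3) later steps never lower the value of $f_T$ in period $T$. **QED**

**Proof of Theorem 1.** If $H$ is finite, take $\mathbf z^{(H)}$. Otherwise (R3) holds. For each $t$, $z_t^{(N)}$ decreases in $N$ and is bounded below by $\underline x$, so it converges to some $z_t\in L$. The path $\mathbf z$ is increasing. Upper semicontinuity gives
$$f_t(z_t)\ge\limsup_{N}f_t(z_t^{(N)})\ge f_t(x_t),\tag{4}$$
and $(z_{t-1},z_t)\sqsubseteq(x_{t-1},x_t)$ because this condition is closed. **QED**

## 4 The strong dynamic Le Chatelier principle

DQS prove their Theorem 4 by showing that the running maximum of a solution is again a solution. That conclusion holds in the following generality.

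**Theorem 2 (strong dynamic Le Chatelier).** *Suppose that $F$ satisfies ordinal complementarity, that each $C_t$ is upward monotone, that the parameter is increasing, and that the problem is regular. Let $\mathbf x$ be any solution.*

*(a) Its running maximum $\mathbf X$ is a solution, with $f_t(X_t)=f_t(x_t)$ and $g_t(\mathbf X)=g_t(\mathbf x)$ in every period.*

*(b) Let $\theta_t\le\bar\theta$ for all $t$, and let $\bar x\ge\underline x$ maximize $F(\cdot,\bar\theta)$. Then $\widehat x_t=X_t\wedge\bar x$ defines a solution, and*
$$\underline x\le\widehat x_1\le\widehat x_2\le\cdots\le\bar x.$$

*(c) If, in (b), $\bar x$ is the largest maximizer of $F(\cdot,\bar\theta)$, then $x_t\le\bar x$ for all $t$.*

Taking $\theta_t=\bar\theta$ and $C_t=C$ gives DQS's Theorem 4 without supermodularity, boundedness or separability. Taking $H=1$ gives their static principle (their Theorem 2).

**Proof.** (a) Apply Lemma 1 to $\mathbf x$. Suppose toward a contradiction that the second alternative in Lemma 1(c) holds, and let $\eta=\delta^{T-1}[v-f_T(x_T)]>0$.

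Under (R1) or (R3), the path $\mathbf z$ from the proof of Theorem 1 dominates $\mathbf x$ in every period. It also satisfies $f_T(z_T)\ge v$, by the first inequality in (4) if $H=\infty$. Thus $\mathcal G(\mathbf z)\ge\mathcal G(\mathbf x)+\eta$, a contradiction.

Suppose instead that $H=\infty$ and (R2) holds. Fix $N>T$ and write $\mathbf z=\mathbf z^{(N)}$. Choose $k\in\{0,\dots,N\}$ to maximize $f_N(z_k)$, and consider the path that stops at $z_k$, namely $w_t=z_{\min\{t,k\}}$.

- For $k<t\le N$, we have $z_k\le z_t$ and $f_N(z_k)\ge f_N(z_t)$. So $f_t(z_k)\ge f_t(z_t)$ by (M).
- For $t>N$, we have $z_k\ge\underline x$ and $f_N(z_k)\ge f_N(\underline x)$. So $f_t(z_k)\ge f_t(\underline x)$ by (J).

In each period $t>k$, the path $\mathbf w$ incurs the least possible cost, $C_t(0)$. Its period payoffs after $N$ are thus at least those of the constant path, so $\mathcal G(\mathbf w)$ exists in $(-\infty,\infty]$, and
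$$\mathcal G(\mathbf w)\ge\sum_{t=1}^N\delta^{t-1}g_t(\mathbf x)+\eta+\sum_{t>N}\delta^{t-1}\big[f_t(\underline x)-C_t(0)\big].$$
The right-hand side tends to $\mathcal G(\mathbf x)+\eta$ as $N\to\infty$, which is again a contradiction.

The first alternative in Lemma 1(c) therefore holds, so $\mathbf X$ dominates $\mathbf x$ in every period. Since $\mathbf x$ is a solution, none of the inequalities $f_t(X_t)\ge f_t(x_t)$ and $g_t(\mathbf X)\ge g_t(\mathbf x)$ can be strict.

(b) We have $F(\bar x,\bar\theta)\ge F(X_t\vee\bar x,\bar\theta)$, so $f_t(\widehat x_t)\ge f_t(X_t)$ by (M). Together with (1), this shows that $\widehat{\mathbf x}$ dominates $\mathbf X$ in every period. As $\widehat x_0=\underline x$, it is a solution. The displayed inequalities are immediate.

(c) Optimality of $\mathbf X$ forces $f_t(X_t)=f_t(X_t\wedge\bar x)$. By (J), $X_t\vee\bar x$ maximizes $F(\cdot,\bar\theta)$. Hence $x_t\le X_t\le\bar x$. **QED**

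Regularity cannot be omitted: appendix A gives a problem that satisfies the other hypotheses and whose unique solution is not increasing. Exponential discounting is not needed, since the proof works for any strictly positive weights.

### 4.1 "∀" monotonicity

**Corollary 1.** *In Theorem 2, suppose also that $C_t(\varepsilon\vee0)<C_t(\varepsilon)$ whenever $\varepsilon\not\ge0$ and $C_t(\varepsilon)<\infty$. Then every solution is increasing.*

**Proof.** If a solution had $\varepsilon=x_t-x_{t-1}\not\ge0$, then $C_t(X_t-X_{t-1})\le C_t(\varepsilon\vee0)<C_t(\varepsilon)$. This contradicts Theorem 2(a). **QED**

### 4.2 Extensions

Costs need not be subtracted from $F$, nor depend only on the size of the adjustment. Let the period payoff be
$$g_t(\mathbf x)=u_t\big(f_t(x_t);x_{t-1},x_t\big),$$
where each $u_t(\cdot\,;x,y)$ is either real-valued and strictly increasing, or identically $-\infty$.

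**Theorem 2′.** *Theorem 2 holds for these payoffs if upward monotonicity is replaced by the condition that $u_t(\cdot\,;x',y')\ge u_t(\cdot\,;x,y)$ whenever $(x',y')\sqsubseteq(x,y)$.*

**Proof.** Domination in period $t$ still raises $g_t$, strictly so if $f_t$ rises strictly and $g_t$ was finite. Staying put is still the best move for a given value of $f_t$, since $(w,w)\sqsubseteq(x,y)$ for all $w,x,y$. The proof of Theorem 2 therefore applies, with $\eta=\delta^{T-1}[u_T(v;x_{T-1},x_T)-g_T(\mathbf x)]$. **QED**

One special case is a *state-dependent cost* $c_t:L\times L\to[0,\infty]$, finite on the diagonal, with $u_t(v;x,y)=v-c_t(x,y)$. The condition becomes
$$(x',y')\sqsubseteq(x,y)\ \Longrightarrow\ c_t(x',y')\le c_t(x,y).\tag{5}$$

Another is a risk-averse agent who chooses a deterministic path under cost uncertainty. Here $u_t(v;x,y)=\mathbb E[u(v-C_{S_t,t}(y-x))]$, with $u$ strictly increasing and the expectations finite. The condition holds if the random costs $C_{S_t,t}$ are almost surely upward monotone. DQS (appendix B) note that their proof does not readily extend to this case.

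Ironing also works in continuous time.

**Proposition 1.** *Let $L$ be closed, and let $F$ satisfy ordinal complementarity and be upper semicontinuous in $x$. Let $\theta:\mathbb R_+\to\Theta$ be increasing with $\theta(0)=\underline\theta$. For every locally absolutely continuous $x:\mathbb R_+\to L$ with $x(0)=\underline x$, there is another such function $z$ with $0\le\dot z\le\dot x\vee0$ almost everywhere and $F(z(t),\theta(t))\ge F(x(t),\theta(t))$ for all $t$.*

The proof is in appendix B.

### 4.3 Application to factor demand

A firm with a supermodular production function $\phi$ earns $\phi(x)-r_t\cdot x$ from inputs $x\in\mathbb R^n_+$. Suppose that factor prices fall gradually, $r_0\ge r_1\ge\cdots\ge0$. Any reorganization halts the plant, and all new equipment is installed by a single crew:
$$C_t(\varepsilon)=k_t\mathbf 1_{\{\varepsilon\ne0\}}+\Gamma_t\Big(\sum_i\max\{\varepsilon^i,0\}\Big).$$
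Here $k_t\ge0$, and $\Gamma_t$ is increasing with $\Gamma_t(0)=0$. It may be infinite beyond the crew's capacity.

These costs are in general neither separable, convex nor stationary, and the inputs compete for installation. But the costs are monotone and (R2) holds. By Theorem 2, if the firm has an optimal plan, then it has one along which no input ever falls. In the same way, DQS's monotone-path predictions for prices, labor supply and investment extend from one-off shocks to shocks that are phased in.

## 5 Necessity of monotonicity assumptions

As in DQS, we ask which costs deliver a conclusion for every objective satisfying ordinal complementarity. Fix any $\delta\in(0,1)$, and assume that $\Theta$ has two distinct comparable elements.

A *test problem* is an infinite-horizon problem on a finite sublattice $Y\subseteq L$, in which $F:Y\times\Theta\to\mathbb R$ satisfies ordinal complementarity and the parameter and cost sequences take finitely many values. A test problem is regular. It has a solution, because its payoff is upper semicontinuous on the compact set of paths and finite at the constant path.

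To construct test problems, we fix $\underline\theta<\bar\theta$ and specify two functions $\underline f,\bar f$ on $Y$. We then set $F(\cdot,\theta)=\underline f$ if $\theta\le\underline\theta$, and $F(\cdot,\theta)=\bar f$ otherwise.

Call $L$ *rich* if, whenever $\varepsilon,\varepsilon'\in\Delta L$ and $\varepsilon'$ is between $0$ and $\varepsilon$, there is an $x\in L$ with $x+\varepsilon',x+\varepsilon\in L$. Examples are $\mathbb R^n$, $\mathbb R_+^n$, $\mathbb Z^n$ and boxes. Richness ensures that the adjustments being compared are available from a common starting point. DQS use it implicitly when proving their Theorems 2† and 3†.

### 5.1 The strong principle

**Theorem 2†.** *Let $L$ be rich. For a cost function $C$, the following are equivalent:*

*(a) $C$ is upward monotone.*

*(b) In every test problem with $C_t=C$ and $\theta_t=\bar\theta\ge\underline\theta$ for all $t\ge1$, and for every maximizer $\bar x\ge\underline x$ of $F(\cdot,\bar\theta)$, some solution satisfies $\underline x\le x_t\le x_{t+1}\le\bar x$ for all $t$.*

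*Hence the strong dynamic Le Chatelier principle holds for both increases and decreases of the parameter if and only if $C$ is weakly monotone.*

When costs can vary over time, an exact condition is available on every sublattice, even for state-dependent costs. It is needed already for monotonicity of the path, without the bound $\bar x$.

**Theorem 3.** *Let $L$ be any sublattice, and let $\mathcal C$ be a set of state-dependent costs that contains the zero cost. The following are equivalent:*

*(a) Every member of $\mathcal C$ satisfies (5).*

*(b) Every test problem with an increasing parameter and costs drawn from $\mathcal C$ has an increasing solution.*

**Proof of Theorems 2† and 3.** That (a) implies (b) follows from Theorems 2 and 2′. Both converses use the following construction, which is in the spirit of DQS's static converses.

Given $(x',y')\sqsubseteq(x,y)$, let $Y$ be the sublattice generated by these four points. Let $B=\{w\in Y:x'\le w\le y'\}$ and $I=\{i:x'^i<y'^i\}$. For $M,\eta>0$, define
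$$\underline f(w)=-\eta\|w-x'\|_1-M\cdot\#\{i\in I:w^i>x'^i\},$$
$$\bar f(w)=-\eta\|w-y'\|_1-M\cdot\#\{i\in I:w^i<y'^i\}.$$
Both functions are additively separable and $\bar f-\underline f$ is increasing, so $F$ satisfies ordinal complementarity. Furthermore:

- The unique maximizers of $\underline f$ and $\bar f$ are $\underline x=x'$ and $\bar x=y'$, and both maxima equal zero.
- $\underline f\le-M$ on $B\setminus\{x'\}$, and $\bar f\le-M$ on $B\setminus\{y'\}$.
- $\underline f(x)$ and $\bar f(y)$ tend to zero with $\eta$, because $x^i\le x'^i$ and $y^i\ge y'^i$ for $i\in I$.

*Theorem 2†.* Suppose that $0\le\varepsilon'\le\varepsilon\vee0$ and $C(\varepsilon')>C(\varepsilon)$. If $C$ is not minimized at zero, choose such a pair with $\varepsilon'=0$. By richness, we can apply the construction with $x'=x$, $y'=x+\varepsilon'$ and $y=x+\varepsilon$.

A path in $B$ incurs a cost of at least $C(0)$ in each period, either because $C$ is minimized at zero or because $B$ is a singleton. Considering whether or not $x_1=y'$, its payoff is at most
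$$-\min\{M,C(\varepsilon')\}-\frac{\delta C(0)}{1-\delta}.$$
Moving at once to $y$ and staying there yields
$$\frac{\bar f(y)}{1-\delta}-C(\varepsilon)-\frac{\delta C(0)}{1-\delta}.$$
This is strictly more when $M>C(\varepsilon)$ and $\eta$ is small. No solution then stays in $B$, so (b) fails.

*Theorem 3.* Suppose that $c\in\mathcal C$ has $c(x',y')>c(x,y)$ with $(x',y')\sqsubseteq(x,y)$. Let $\theta_1=\underline\theta$ and $\theta_t=\bar\theta$ for $t\ge2$. Let the cost be $c$ in period 2 and zero in all other periods.

Every solution has $x_3=y'$, so an increasing solution must stay in $B$. A path in $B$ earns at most $-\delta\min\{M,c(x',y')\}$. But the path $(x_1,x_2,\dots)=(x,y,y',y',\dots)$ earns $\underline f(x)+\delta\bar f(y)-\delta c(x,y)$. This is strictly more when $M>c(x,y)$ and $\eta$ is small. **QED**

The objectives in this proof are supermodular and have increasing differences. Imposing these cardinal properties would therefore not enlarge the class of permissible costs.

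### 5.2 Oscillating parameters

DQS's Theorem 3 concerns arbitrary sequences with $\underline\theta\le\theta_t\le\bar\theta$. It states that under ordinal complementarity and monotone costs, if there is a solution, then for every maximizer $\bar x\ge\underline x$ of $F(\cdot,\bar\theta)$ there is one with $\underline x\le x_t\le\bar x$ for all $t$.

Their converse uses two incomparable parameters, and they ask whether monotonicity remains necessary when the parameter values are totally ordered. It does, and two values are enough. Call a cost *prohibitive* if it is zero at $0$ and infinite elsewhere.

**Theorem 4.** *Let $L$ be rich, and let $\mathcal C$ be a set of cost functions that contains the zero cost and the prohibitive cost. The following are equivalent:*

*(a) Every member of $\mathcal C$ is monotone.*

*(b) In every test problem with costs drawn from $\mathcal C$ and $\theta_t\in\{\underline\theta,\bar\theta\}$ for all $t$, where $\underline\theta\le\bar\theta$, and for every maximizer $\bar x\ge\underline x$ of $F(\cdot,\bar\theta)$, some solution satisfies $\underline x\le x_t\le\bar x$ for all $t$.*

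The proof (appendix C) follows DQS in using free and frozen periods. The additional idea is that an action held fixed for two periods is evaluated by a weighted sum of two objectives. Two such sums can play the part of incomparable parameters.

### 5.3 Monotone paths that may overshoot

With a single time-invariant cost, one could ask for a monotone path while permitting it to pass $\bar x$. For one-dimensional actions, this weaker conclusion also has an exact condition: a round trip must never be cheaper than the net move.

**Proposition 2.** *Let $L\subseteq\mathbb R$ be rich. For a cost function $C$, the following are equivalent:*

*(a) $C$ is minimized at zero, and $C(a+b)+C(0)\le C(a)+C(b)$ whenever $a>0>b$ and $a,b,a+b\in\Delta L$.*

*(b) Every test problem with $C_t=C$ and $\theta_t=\bar\theta$ for all $t\ge1$ has an increasing solution if $\bar\theta\ge\underline\theta$, and a decreasing solution if $\bar\theta\le\underline\theta$.*

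The proof is in appendix D. We have not characterized this weaker conclusion for $n\ge2$.

## Appendix

### A Regularity cannot be omitted

Let $H=\infty$ and $L=\mathbb Z_+\times(\{0\}\cup(1,2])\times[0,1]$, with typical element $w=(a,b,c)$. Consider the path
$$x_0=(0,0,0),\qquad x_1=(1,0,1),\qquad x_t=\big(t,\,1+\tfrac1t,\,1-\tfrac1t\big)\quad(t\ge2).$$
Its steps are $\varepsilon_1=(1,0,1)$, $\varepsilon_2=(1,\frac32,-\frac12)$ and, for $t\ge3$, $\varepsilon_t=(1,-d_t,d_t)$ with $d_t=\frac1{t-1}-\frac1t$.

Let $C_t(\varepsilon)=0$ if $\varepsilon=\varepsilon_t$, or $0\le\varepsilon\le\varepsilon_t\vee0$, or $0\ge\varepsilon\ge\varepsilon_t\wedge0$. Let $C_t(\varepsilon)=\infty$ otherwise. Each $C_t$ is weakly monotone.

Put $\psi(s)=s/(1+s)$. Let $\gamma(w)=c$ if $b=0$ and $\gamma(w)=c+1/(b-1)$ otherwise, and let $\phi(w)=a+\psi(\gamma(w))$.

The function $\phi$ is quasi-supermodular. Indeed, if $w$ has a larger first coordinate than $w'$, then $\phi(w)-\phi(w\wedge w')$ and $\phi(w\vee w')-\phi(w')$ are both positive. Otherwise they have the same sign, because $\gamma$ is additively separable.

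Let $\Theta=\mathbb Z_+$, $\theta_t=t$, $f_0(w)=-(a+b+c)$ and
$$f_t(w)=\psi(\phi(w))-\frac{\delta^{1-t}}{1-\delta}\,\mathbf 1_{\{\phi(w)<\phi(x_t)\}}\qquad(t\ge1).$$
Ordinal complementarity holds, since $f_0$ is strictly decreasing and every other $f_t$ is a strictly increasing transformation of $\phi$. Also, $x_0$ maximizes $f_0$.

The path $\mathbf x$ has a finite positive payoff. Any path that incurs a cost, or has $\phi(z_t)<\phi(x_t)$ in some period, has a negative payoff. So let $z_t=(a_t,b_t,c_t)$ be a costless path with $\phi(z_t)\ge\phi(x_t)$ for all $t$. We show that $\mathbf z=\mathbf x$.

Since $a_t\ge t$ and $a_t$ rises by at most one per period, we have $a_t=t$ and hence $\gamma(z_t)\ge\gamma(x_t)$. It follows that $z_1=x_1$, that $b_2>1$, and that $b_t\to1$.

In each period $t\ge3$, the third coordinate cannot fall, and the second changes only if the step is exactly $\varepsilon_t$. At least one such step is taken, so $c_2<1$. The second step must then have been $\varepsilon_2$, so $z_2=x_2$. Finally, $b_2-1=\frac12=\sum_{t\ge3}d_t$, so every later step is $\varepsilon_t$.

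Thus $\mathbf x$ is the unique solution, and it is not increasing.

### B Proof of Proposition 1

Let $P(t)=\int_0^t(\dot x(s)\vee0)\,ds$. The product over $t\ge0$ of the sets $\{w\in L:\underline x\le w\le\underline x+P(t)\}$ is compact. On it, impose the closed constraints
$$F(z(t),\theta(t))\ge F(x(t),\theta(t))\quad\text{for all }t,\qquad 0\le z(t)-z(s)\le P(t)-P(s)\quad\text{for all }s<t.$$
Any finitely many of them involve only finitely many dates $0=t_0<\dots<t_N$. They can be met by applying Theorem 1 to $(x(t_k))_{k=0}^N$, because of (2) and
$$(x(t_k)-x(t_{k-1}))\vee0\le P(t_k)-P(t_{k-1}).$$
By compactness, some $z$ meets all the constraints. The second family makes $z$ locally absolutely continuous, with $0\le\dot z\le\dot x\vee0$ almost everywhere. **QED**

### C Proof of Theorem 4

That (a) implies (b) is DQS's Theorem 3, stated in section 5.2. Conversely, suppose that $C\in\mathcal C$ has $C(\varepsilon')>C(\varepsilon)$ with $\varepsilon'$ between $0$ and $\varepsilon$.

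Choose $x$, $z=x+\varepsilon'$ and $y=x+\varepsilon$ in $L$, and let $Y$ be the sublattice they generate. Put
$$\underline x=x\wedge z,\qquad\bar x=x\vee z,\qquad B=\{w\in Y:\underline x\le w\le\bar x\}.$$
The map $\pi(w)=(w\vee\underline x)\wedge\bar x$ from $Y$ to $B$ preserves joins and meets, fixes each point of $B$, and has $\pi(y)=z$.

*The objective.* Label $\{x,z\}=\{p,q\}$ so that either $p=q$ or $q\not\le p$. On $B$, define
$$h(w)=\begin{cases}1&\text{if }w\ge q\\0&\text{if }w\ge p,\ w\not\ge q\\-1/\delta&\text{otherwise,}\end{cases}\qquad
\ell(w)=\begin{cases}1&\text{if }w\le p\\0&\text{if }w\le q,\ w\not\le p\\-1/\delta&\text{otherwise.}\end{cases}$$
Then $h$ is increasing and $\ell$ is decreasing.

We claim that $p$ uniquely maximizes $\ell+\delta h$ on $B$. This is trivial if $p=q$, since $B$ is then a singleton. Otherwise the value at $p$ is $1$. At any other $w$, either $\ell(w)\le0$ and the value is at most $\delta$, or $w<p$ and the value is $0$. Symmetrically, $q$ uniquely maximizes $h+\delta\ell$.

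Add $\eta\sum_iw^i$ to $h$ and subtract it from $\ell$, with $\eta>0$ small enough to preserve these unique maximizers. Now $h$ is strictly increasing and $\ell$ is strictly decreasing. For $M>0$, let $\underline f=M\,\ell\circ\pi$ and $\bar f=M\,h\circ\pi$. These are maximized at $\underline x$ and $\bar x$, respectively.

Strictly monotone functions are quasi-supermodular, and composition with $\pi$ preserves this property. Single crossing holds because $w\le w'$ and $\underline f(w')\ge\underline f(w)$ force $\pi(w)=\pi(w')$.

*The problem.* Order the two parameters in periods 1–2, and again in periods 3–4, so that on $B$, $f_1+\delta f_2$ is uniquely maximized at $x$ and $f_3+\delta f_4$ is uniquely maximized at $z$. In each case, every other point of $B$ falls short by at least $M\kappa$, for some $\kappa>0$ independent of $M$. Choose $M$ with $M\kappa>C(\varepsilon)$.

Let $C_1$ be zero, let $C_3=C$, and let $C_2$ and $C_4$ be prohibitive. For $t\ge5$, let $C_t$ be zero and $\theta_t=\bar\theta$.

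A path in $B$ with finite payoff has the form $(x_1,x_2,\dots)=(w,w,w',w',\dots)$. Compare it with $(x,x,y,y,\bar x,\bar x,\dots)$, recalling that $y$ and $z$ give the same values of $F$.

- If $(w,w')=(x,z)$, the path in $B$ is worse by at least $\delta^2[C(\varepsilon')-C(\varepsilon)]>0$.
- Otherwise it is worse by at least $\delta^2[M\kappa-C(\varepsilon)]>0$.

So no solution stays in $B$, and (b) fails. **QED**

### D Proof of Proposition 2

*(a) implies (b).* Normalize $C(0)=0$ and write $f=F(\cdot,\bar\theta)$. Let $V(w)$ be the optimal value when starting from $w$, and let $W=f+\delta V$. Then
$$V(w)=\max_{w'}\,[W(w')-C(w'-w)],$$
and a solution attains this maximum at each step.

If $V(w)=W(w)$, then staying at $w$ forever is optimal. Take a solution and stop it at the first such point, if there is one. The result is a solution in which every step before stopping is nonzero and starts from a point where $V>W$.

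Suppose that consecutive steps $a=x_t-x_{t-1}$ and $b=x_{t+1}-x_t$ have opposite signs. Then
$$W(x_{t+1})-C(a+b)\ge V(x_t)-C(a)>W(x_t)-C(a)=V(x_{t-1}),$$
which is impossible. So the path is increasing or decreasing.

If $\bar\theta\ge\underline\theta$ and the path is decreasing, then $f(x_t)\le f(\underline x)$ for all $t$ by (J), so the constant path is also a solution. The case $\bar\theta\le\underline\theta$ is symmetric.

*(b) implies (a).* Suppose that $C(\varepsilon)<C(0)$ with $\varepsilon<0$. Take $Y=\{\underline x+\varepsilon,\underline x\}$ and $F\equiv0$. The only increasing path is constant, and it is worse than moving once. The case $\varepsilon>0$ is symmetric. So $C$ is minimized at zero, and we may normalize $C(0)=0$.

Now suppose that $C(a+b)>C(a)+C(b)$ with $a>0>b$. Then $a+b\ne0$, and by symmetry we may take $a+b>0$. By richness, after a translation we may use $Y=\{0,a+b,a\}$. Let $\underline f$ be strictly decreasing, so that $\underline x=0$, and let
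$$\bar f(0)=-M,\qquad\bar f(a+b)=0,\qquad\bar f(a)=-(1-\delta)\,[C(b)+\eta].$$
An increasing path earns at most $-M$, $-C(a+b)$ or $-C(a)-C(b)-\eta$, according as $x_1$ is $0$, $a+b$ or $a$. The path $(a,a+b,a+b,\dots)$ earns $-C(a)-C(b)-(1-\delta)\eta$. This exceeds all three bounds when $M$ is large and $\eta>0$ is small, so (b) fails. **QED**
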